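\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[top=24mm,bottom=24mm,left=26mm,right=26mm]{geometry}

\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\baselineskip 15pt
\parskip 6pt

\title[Rademacher Expansion and the Wave Equation]{
  Rademacher Expansion for K3 Surface\\ and the Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the exact formulae of Eguchi and Hikami for the
multiplicities of massive representations in the elliptic genera of the
compact and the decompactified K3 surface.  Both the convergence of the
series and their values follow from one inequality for incomplete
Poincar\'e series, which is an energy estimate for the wave equation.
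The Kloosterman sums are bounded only by their number of terms, and no
spectral theory is used.
\end{abstract}

\maketitle

\section{Introduction}

Rademacher's formula writes the number of partitions $p(n)$ as a series
of Kloosterman sums and Bessel functions~\cite{Rad43,Rad73}.  The
generating function has weight $-1/2$, so the series converges
absolutely and trivial estimates suffice.  Mock theta functions have
weight $1/2$.  Even square-root cancellation in each Kloosterman sum then
leaves a series as large as $\sum 1/c$, and one has to find cancellation
between different moduli $c$.  For Ramanujan's $f(q)$ this was achieved
by Bringmann and Ono~\cite{BO}, who adapted Hooley's work on quadratic
congruences~\cite{Hoo}.

Eguchi and Hikami~\cite{EH} found a formula of the same kind for the
multiplicities $A_n=90,462,1540,\dots$ of the massive $\mathcal N=4$
representations in the elliptic genus of the K3 surface,
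\begin{equation}
  \label{exact}
  A_n=\frac{4\pi}{(8n-1)^{\frac14}}\sum_{c=1}^\infty\frac{K_c(n)}{c}\,
  I_{\frac12}\left(\frac{\pi\sqrt{8n-1}}{2c}\right),
  \qquad
  K_c(n)=\sum_{\substack{d\bmod c\\(c,d)=1}}
  \E^{-3\pi\I\,s(d,c)+2\pi\I\,n\frac dc}.
\end{equation}
The terms with even $c$ sum to the numbers $A_n^\circ=-6,14,-28,\dots$
which arise when the surface is decompactified.  They obtained these
formulae by identifying a harmonic Maass form with a Poincar\'e--Maass
series, and referred to the method of Ref.~\cite{BO} for the convergence.

The formulae were later studied in connection with Mathieu moonshine.
Cheng and Duncan~\cite{CD} proved them, together with their analogues for
all classes of $M_{24}$.  They treat convergence through the
Selberg--Kloosterman zeta function, whose continuation and growth come
from the spectral theory of Goldfeld--Sarnak~\cite{GS} and
Pribitkin~\cite{Pri00}; see also the earlier work~\cite{Pri99} on small
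positive weights.  Gannon~\cite{Gan} gave another proof of convergence,
by rewriting $K_c(n)$ as a sum over quadratic roots and following Hooley.
Recent work on exact formulae for mock theta functions again uses the
Goldfeld--Sarnak method~\cite{AA} or the Kuznetsov formula~\cite{Sun}.

In this paper we show that neither the arithmetic nor the spectral
machinery is needed.  Apart from calculus, we take from the literature
only the transformation laws of the $\eta$-function and of the Lerch sum.
The whole proof rests on the inequality~\eqref{key}.  It says that the
terms of a Poincar\'e series, with a seed supported at height about $Y$,
add up as if they were orthogonal, however small $Y$ is.  We use it to
sum the Poincar\'e--Maass series, to get cancellation in
$\sum K_c(n)/c$, and to dispose of the error in the circle method.  There
is no Sali\'e sum, quadratic form, zeta function, Whittaker transform or
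dimension formula in the argument.

Several of the ingredients are borrowed.  The covering argument in
section~\ref{sec:gap} goes back to Roelcke~\cite{Roe}; compare
Ref.~\cite{Sar} for half-integral weight.  The energy of the automorphic
wave equation is the tool of Lax and Phillips~\cite{LP}, and differential
equations along the geodesic flow were used for related estimates by
Ratner~\cite{Rat} and Burger~\cite{Bur}.  Pairing two Poincar\'e series
to reach Kloosterman sums is the idea of Ref.~\cite{GS}, and the Ford
circles are those of Ref.~\cite{Rad43}.  What we add is the direct route
from these ideas to~\eqref{exact}.

The plan is the following.  In section~\ref{sec:genus} we introduce the
mock theta functions and state the result in full.  The basic inequality
is proved in section~\ref{sec:wave}, and the result is deduced from it in
section~\ref{sec:Rademacher}.  Some remarks close the paper.

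\section{Elliptic Genus and Mock Theta Functions}
\label{sec:genus}

\subsection{Massive Multiplicities}

We write $\tau=u+\I v\in\mathbb H$, $\ee(x)=\E^{2\pi\I x}$ and
$q=\ee(\tau)$, and use principal branches.  The functions $\theta_{11}$,
$\eta$ and $s(d,c)$ are recalled in the Appendix.  The isospin-$0$
massless character at level $1$ is $\theta_{11}^2\,\eta^{-3}$ times the
Lerch sum
\[
  \mu(z;\tau)=\frac{\I\,\E^{\pi\I z}}{\theta_{11}(z;\tau)}
  \sum_{n\in\mathbb Z}
  \frac{(-1)^n\,q^{\frac12n(n+1)}\,\ee(nz)}{1-q^n\,\ee(z)} .
\]
The numbers $A_n$ and $A_n^\circ$ are defined by its values at the
half-periods,
\begin{equation}
  \label{Sigma}
  \begin{aligned}
    \Sigma(\tau)&=8\sum_{z\in\{\frac12,\frac\tau2,\frac{1+\tau}2\}}
    \mu(z;\tau)
    =q^{-\frac18}\Bigl(2-\sum_{n\ge1}A_n\,q^n\Bigr),\\
    \Sigma^\circ(\tau)&=8\,\mu\bigl(\tfrac12;\tau\bigr)
    =q^{-\frac18}\Bigl(2-\sum_{n\ge1}A^\circ_n\,q^n\Bigr).
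  \end{aligned}
\end{equation}
Here $\mu(\frac\tau2;\tau)$ and $\mu(\frac{1+\tau}2;\tau)$ are
$q^{3/8}$ times power series in $q^{1/2}$, as the definition shows.
The massive multiplicities are $A_n$ for the K3 surface, and
$A_n-A_n^\circ$ after decompactification~\cite{EH}.

\subsection{Multiplier System and Completion}

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$
in $\Gamma(1)=PSL(2;\mathbb Z)$ we set
\[
  (g|\gamma)(\tau)
  =\frac{\eta(\gamma\tau)^3}{(c\tau+d)^2\,\eta(\tau)^3}\;g(\gamma\tau).
\]
This is a right action of weight $1/2$.  The translation
$T:\tau\mapsto\tau+1$ acts by $g|T=\ee(\frac18)\,g(\tau+1)$, and
by~\eqref{eta} we have for $c>0$
\begin{equation}
  \label{slash}
  (g|\gamma)(\tau)=\I^{-\frac32}\,\ee\Bigl(\frac{a+d}{8c}\Bigr)\,
  \E^{-3\pi\I\,s(d,c)}\,\frac{g(\gamma\tau)}{\sqrt{c\tau+d}} .
\end{equation}
The action commutes with the Laplacian
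\[
  \Delta=-v^2(\partial_u^2+\partial_v^2)
  +\frac{\I}2\,v\,(\partial_u+\I\,\partial_v)
  =-4\,v^{\frac32}\,\partial_\tau\,v^{\frac12}\,\partial_{\bar\tau}.
\]

With $E(x)=2\int_0^x\E^{-\pi t^2}\dd t$, the completed Lerch sum is
\[
  \widehat\mu(z;\tau)=\mu(z;\tau)-\sum_{m\ge0}(-1)^m
  \left[1-E\bigl((2m+1)\sqrt{v/2}\,\bigr)\right]q^{-\frac18(2m+1)^2}.
\]
Zwegers proved~\cite[Theorem 1.11]{Zwe} that it has the periods $1$ and
$\tau$ in $z$, and that
\begin{equation}
  \label{Zwegers}
  \frac{\eta(\gamma\tau)^3}{(c\tau+d)^2\,\eta(\tau)^3}\;
  \widehat\mu\Bigl(\frac z{c\tau+d};\gamma\tau\Bigr)
  =\widehat\mu(z;\tau).
\end{equation}
Hence $\Gamma(1)$ permutes the values of $\widehat\mu$ at the three
half-periods, and $\Gamma_0(2)$ is the stabilizer of
$\widehat\mu(\frac12;\tau)$.

Let $\widehat\Sigma$ and $\widehat\Sigma^\circ$ be given
by~\eqref{Sigma} with $\widehat\mu$ in place of $\mu$.  We treat them
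together, putting
\[
  (F,N,\kappa)=(\widehat\Sigma,\,1,\,24)
  \quad\text{or}\quad(\widehat\Sigma^\circ,\,2,\,8),
  \qquad \Gamma=\Gamma_0(N).
\]
From now on sums over $c$ run through the positive multiples of $N$.
The function $F$ has three properties.
\begin{itemize}
\item It is invariant: $F|\gamma=F$ for $\gamma\in\Gamma$.
\item It is harmonic: $\Delta F=0$.  Indeed
  $\sqrt v\,\partial_{\bar\tau}$ sends
  $E(k\sqrt{v/2})\,q^{-k^2/8}$ to a multiple of $\bar q^{\,k^2/8}$.
\item As $v\to\infty$, the function $F-2q^{-1/8}$ and the functions
  $F|\gamma$ with $\gamma\notin\Gamma$ decay exponentially with all their
  derivatives.  This follows from~\eqref{Sigma}, the sentence after it,
  and $0\le1-E(x)\le\E^{-\pi x^2}$ for $x\ge0$.
\end{itemize}

\subsection{The Exact Formulae}

The Fourier expansion of $F$ can be arranged as
\begin{equation}
  \label{Fourier_F}
  F=2E\bigl(\sqrt{v/2}\,\bigr)\,q^{-\frac18}
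  -\sum_{n\ge1}B_n\,q^{n-\frac18}
  -\sum_{n\le0}B_n
  \left[1-E\bigl(\sqrt{(1-8n)\,v/2}\,\bigr)\right]q^{n-\frac18}.
\end{equation}
For $n\ge1$ we have $B_n=A_n$ or $A_n^\circ$, according as $N=1$ or $2$.
For $n\le0$ we have $B_n=(-1)^m\kappa-2\delta_{n,0}$ if
$1-8n=(2m+1)^2$ with $m\ge0$, and $B_n=0$ otherwise.

The theorem of Eguchi and Hikami, which we are going to prove, consists
of two statements.
\begin{itemize}
\item[(I)] \emph{The function $F$ is the Poincar\'e--Maass series
  \begin{equation}
    \label{claim1}
    F=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}
    \Bigl(2E\bigl(\sqrt{v/2}\,\bigr)\,q^{-\frac18}\Bigr)\Big|\gamma,
    \qquad \Gamma_\infty=\langle T\rangle .
  \end{equation}}
\item[(II)] \emph{For every $n\in\mathbb Z$ the following series
  converges, and
  \begin{equation}
    \label{claim2}
    B_n=\frac{4\pi}{|8n-1|^{\frac14}}\sum_{c}\frac{K_c(n)}c\;
    \mathcal I\left(\frac{\pi\sqrt{|8n-1|}}{2c}\right),
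    \qquad
    \mathcal I=\begin{cases}I_{\frac12}&(n\ge1),\\
      J_{\frac12}&(n\le0).\end{cases}
  \end{equation}}
\end{itemize}
The series~\eqref{claim1} is $P_{3/4}$ of Ref.~\cite{EH}.  It does not
converge absolutely, and is understood there through its Fourier
expansion, which is~\eqref{Fourier_F} with the series~\eqref{claim2}
substituted for $B_n$.  In that sense (II) already contains (I).  We shall
also show that~\eqref{claim1} itself converges to $F$ in the mean, when
its terms are taken in decreasing order of $\Im\gamma\tau$.

\section{Poincar\'e Series and the Wave Equation}
\label{sec:wave}

Throughout we fix $n\in\mathbb Z$ and put $\nu=n-\frac18$.  Constants
implied by $\ll$ and $O$ depend only on $n$ and on cutoff functions
chosen once and for all.  For functions with $g|\gamma=g$
$(\gamma\in\Gamma)$ we use the inner product
\[
  \langle g_1,g_2\rangle=\int_{\Gamma\backslash\mathbb H}
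  g_1\,\overline{g_2}\;v^{\frac12}\,\frac{\dd u\,\dd v}{v^2},
  \qquad \|g\|^2=\langle g,g\rangle .
\]
We call such a $g$ \emph{rapidly decreasing} if it is smooth and every
$g|\gamma$, $\gamma\in\Gamma(1)$, decays exponentially with all its
derivatives as $v\to\infty$.  On these functions $\Delta$ is symmetric,
by Green's formula.

\subsection{Lower Bound for the Laplacian}
\label{sec:gap}

We first show that every rapidly decreasing $g$ satisfies
\begin{equation}
  \label{gap}
  \langle\Delta g,g\rangle\ge\tfrac18\,\|g\|^2 .
\end{equation}

Put $G=v^{1/4}g$ and $\nabla=\partial_u-\frac{\I}{4v}$, so that
$v^{1/4}(\Delta+\frac14)\,g=-v^2(\nabla^2+\partial_v^2)\,G$.  The product
rule gives
\[
  \mathcal E(g):=v^2\left(|\nabla G|^2+|\partial_vG|^2\right)
  =v^{\frac12}\,\Re\left[\bar g\,\bigl(\Delta+\tfrac14\bigr)g\right]
  +\tfrac12\,v^2(\partial_u^2+\partial_v^2)\,|G|^2 .
\]
The right hand side shows that
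$\mathcal E(g|\gamma)=\mathcal E(g)\circ\gamma$ for
$\gamma\in\Gamma(1)$, and that the integral of $\mathcal E(g)$ over
$\Gamma\backslash\mathbb H$ is $\langle(\Delta+\frac14)g,g\rangle$.

Consider the strip
$\Omega=\{-\frac12\le u\le\frac32,\ v\ge\frac{\sqrt3}2\}$.  Each
$g|\gamma$ is fixed by $T^2$, so its Fourier series in $u$ has
frequencies $\xi\in-\frac18+\frac12\mathbb Z$.  On $\Omega$ the operator
$v\nabla$ multiplies the mode $\ee(\xi u)$ by a number of modulus
\[
  \bigl|2\pi\xi v-\tfrac14\bigr|\ge\tfrac{\sqrt3}{8}\pi+\tfrac14>0.9 ,
\]
the worst case being $\xi=-\frac18$.  Parseval's identity therefore gives
\[
  \int_\Omega\mathcal E(g|\gamma)\,\frac{\dd u\,\dd v}{v^2}
  \ge0.81\int_\Omega v^{\frac12}\,\bigl|\,g|\gamma\,\bigr|^2\,
  \frac{\dd u\,\dd v}{v^2}.
\]
Let $\mathcal F$ be the standard fundamental domain of $\Gamma(1)$.  The
part $|u|\le\frac12$ of $\Omega$ contains $\mathcal F$, and lies in the
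union of $\mathcal F$ and its image under $\tau\mapsto-1/\tau$.  So
$\Omega$ contains two copies of $\mathcal F$ and is covered by four.
Summing over $\gamma\in\Gamma\backslash\Gamma(1)$, we get
$4\,\langle(\Delta+\frac14)g,g\rangle\ge2\cdot0.81\,\|g\|^2$, which
implies~\eqref{gap}.

\subsection{Energy Estimate}

For a function $\phi(v)$ vanishing near $v=0$ we set
\[
  P_\nu[\phi]=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}
  \bigl(\phi(v)\,\ee(\nu u)\bigr)\big|\gamma,
  \qquad
  \|\phi\|_*^2=\int_0^\infty|\phi(v)|^2\,v^{-\frac32}\,\dd v .
\]
The sum is locally finite.  If $\phi$ has compact support, so has
$P_\nu[\phi]$ modulo $\Gamma$.  Our basic inequality is
\begin{equation}
  \label{key}
  \boxed{\;\bigl\|P_\nu[\phi]\bigr\|\ll\|\phi\|_*
  \quad\text{for $\phi$ supported in $[Y,4Y]$, uniformly in $0<Y\le1$.}\;}
\end{equation}

We begin with a crude form of it.  At most $O(1/Y)$ cosets in
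$\Gamma_\infty\backslash\Gamma(1)$ have $\Im\gamma\tau\ge Y$.  To see
this we may take $\tau\in\mathcal F$, and the condition forces
$|c|\le(vY)^{-1/2}$ and $|cu+d|\le(v/Y)^{1/2}$, with $d=\pm1$ if $c=0$.
By the Cauchy--Schwarz inequality and unfolding,
\begin{equation}
  \label{crude}
  \bigl\|P_\nu[\phi]\bigr\|\ll Y^{-\frac12}\,\|\phi\|_* .
\end{equation}

To remove the factor $Y^{-1/2}$ we regard $t=-\log Y\ge0$ as time.  For a
smooth $f$ with compact support in $(0,\log4)$ put
\[
  U_f(t)=P_\nu\bigl[v^{\frac14}f(t+\log v)\bigr],
\]
and note that the seed has norm $\|f\|_2$ and that
$\partial_tU_f=U_{f'}$.  Applying $\Delta$ to the seed, we find that
$U=U_f$ solves a wave equation with a source,
\begin{equation}
  \label{wave}
  \partial_t^2U+\bigl(\Delta-\tfrac1{16}\bigr)U
  =P_\nu\bigl[(4\pi^2\nu^2v^2-\pi\nu v)\,v^{\frac14}f(t+\log v)\bigr].
\end{equation}
The new factor in the seed is $O(\E^{-t})$, so the crude
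bound~\eqref{crude} shows that the source has norm
$O(\E^{-t/2}\|f\|_2)$.  By~\eqref{gap} the energy satisfies
\[
  H(t):=\|\partial_tU\|^2
  +\bigl\langle(\Delta-\tfrac1{16})U,U\bigr\rangle
  \ge\|U_{f'}\|^2+\tfrac1{16}\|U_f\|^2 .
\]
Its derivative is twice the real part of the inner product of the source
with $\partial_tU$.  Thus $|H'|\ll\E^{-t/2}\|f\|_2\sqrt H$, and
\[
  \sqrt{H(t)}\le\sqrt{H(0)}+O(\|f\|_2).
\]
At $t=0$ the seed is supported in $v>1$, and the images of this region
under distinct cosets are disjoint.  So $H(0)$ is computed from the seed
alone, and $H(0)\ll\|f\|_2^2+\|f'\|_2^2$ after an integration by parts.
We conclude that for all $t\ge0$
\[
  \|U_f(t)\|+\|U_{f'}(t)\|\ll\|f\|_2+\|f'\|_2 .
\]

Now let $h$ be smooth with compact support in $(0,\log4)$.  Write
$h=f_1'+f_2$, where $f_2$ is $\int h$ times a fixed bump function of
integral one, and $f_1$ is the compactly supported primitive of $h-f_2$.
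The norms of $f_1,f_2$ and of their derivatives are $O(\|h\|_2)$, hence
$\|U_h(t)\|\ll\|h\|_2$.  This is~\eqref{key} for a dense set of $\phi$,
and~\eqref{crude} extends it to all $\phi$ by continuity.

We also need the dual form.  Define the Fourier coefficient at height $v$
by
\[
  a_n(g;v)=\int_0^1g(\tau)\,\ee(-\nu\tau)\,\dd u .
\]
Unfolding gives $\langle g,P_\nu[\phi]\rangle
=\int a_n(g;v)\,\E^{-2\pi\nu v}\,\overline{\phi(v)}\,v^{-3/2}\,\dd v$.
Taking the supremum over $\phi$ in~\eqref{key} with $\|\phi\|_*=1$, we
obtain for every $g$ of finite norm
\begin{equation}
  \label{dual}
  \int_Y^{4Y}|a_n(g;v)|^2\,\frac{\dd v}v\ll\sqrt Y\;\|g\|^2
  \qquad(0<Y\le1).
\end{equation}

\section{Rademacher Expansion}
\label{sec:Rademacher}

\subsection{The Poincar\'e--Maass Series}

We write $P=P_{-1/8}$.  The seed of~\eqref{claim1} is the harmonic
function $\varphi(v)\,\ee(-u/8)$ with
$\varphi(v)=2E(\sqrt{v/2})\,\E^{\pi v/4}$.  Both $\varphi$ and
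$v\varphi'$ are $O(\sqrt v)$ as $v\to0$.

Fix a smooth $\rho$ equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$,
and for $Y\le1$ put
\[
  g=F-P[\rho(v/Y)\,\varphi].
\]
The growth of $F$ at infinity cancels, so $g$ is rapidly decreasing.
In $\Delta g$ only the terms containing a derivative of $\rho$ survive.
Thus $\Delta g=P[\psi]$, where $\psi$ is supported in $[Y,2Y]$ and is
$O(\sqrt Y)$.  From~\eqref{gap} and~\eqref{key},
\[
  \|g\|\le8\,\|\Delta g\|\ll\|\psi\|_*\ll Y^{\frac14}.
\]
Replacing $\rho(v/Y)$ by the sharp cutoff changes the seed by another
function of the same support and size.  Therefore
\begin{equation}
  \label{mean}
  \bigl\|F-P[\one_{v>Y}\,\varphi]\bigr\|\ll Y^{\frac14},
\end{equation}
which proves (I) with convergence in the mean.

\subsection{Fourier Coefficients}

For an interval $\Lambda\subset(0,\infty)$ bounded away from $0$ we
introduce
\[
  Q_\Lambda=P\bigl[\one_\Lambda(v)\,\E^{\pi v/4}\bigr]
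  =\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}
  \bigl(\one_\Lambda(v)\,q^{-\frac18}\bigr)\big|\gamma .
\]
In a term with $c>0$ put $z=\tau+\frac dc$, so that
$\gamma\tau=\frac ac-\frac1{c^2z}$.  By~\eqref{slash}, the product of
this term with $\ee(-\nu\tau)$ is
\[
  \I^{-\frac32}\,\E^{-3\pi\I\,s(d,c)}\,\ee\Bigl(\frac{nd}c\Bigr)\,
  \one_\Lambda\Bigl(\frac v{c^2|z|^2}\Bigr)\,
  \frac1{\sqrt{cz}}\;\ee\Bigl(\frac1{8c^2z}-\nu z\Bigr).
\]
When $d$ runs through a residue class modulo $c$, the segments
$0\le u\le1$ fill the line $\Im z=v$.  Hence
\begin{equation}
  \label{unfold}
  a_n(Q_\Lambda;v)=\delta_{n,0}\,\one_\Lambda(v)
  +\I^{-\frac32}\sum_c\frac{K_c(n)}{\sqrt c}
  \int_{C_c}\ee\Bigl(\frac1{8c^2z}-\nu z\Bigr)\,\frac{\dd z}{\sqrt z},
\end{equation}
where $C_c$ is the part of that line on which
$v/(c^2|z|^2)\in\Lambda$, traversed from left to right.  The sum is
finite.  We use this formula twice: with a thin interval close to $0$ to
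get convergence, and with $\Lambda=(1,\infty)$ to get the value.

\subsection{Convergence}

Using only $|K_c(n)|\le c$, we show that
\begin{equation}
  \label{cancel}
  S(X):=\sum_{c\le X}\frac{K_c(n)}c\ll X^{\frac13}\log^2X
  \qquad(X\ge2).
\end{equation}
Let $0<\eps\le1$ and $\lambda=1+\eps$, and put
\[
  W(x)=\sum_{c<x}\frac{K_c(n)}c\,\sqrt{x-c},
  \qquad D(x)=W(\lambda x)-W(x).
\]
We first bound $D$ in mean square, and then recover $S$ by Abel's
integral.

Let $M\ge\frac12$ and $x\in[M,2M]$.  In~\eqref{unfold} we choose
\[
  \Lambda=\Bigl(\frac1{\lambda^2M},\frac1M\Bigr],\qquad v=\frac M{x^2} .
\]
Both lie in $[Y,4Y]$ with $Y=1/(4M)$.  The path $C_c$ is given by
$r\le|z|<\lambda r$, where $r=vx/c$ lies between $\frac1{2c}$ and
$\frac1c$.  It is empty unless $c<\lambda x\le4M$.  Its length is
$O(\sqrt\eps/c)$, because $(\Re z)^2$ ranges over an interval of length
at most $3\eps/c^2$.  On it the exponential is $1+O(1/c)$ and
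$|z|^{-1/2}\le\sqrt{2c}$.  Replacing the exponential by $1$ therefore
costs $O(\sqrt\eps/c)$ in the term with modulus $c$.

The remaining integral is elementary.  For $r>v$ and
$\xi=\sqrt{r^2-v^2}$,
\[
  \int_{-\xi+\I v}^{\xi+\I v}\frac{\dd z}{\sqrt z}
  =2\left(\sqrt{\xi+\I v}-\sqrt{-\xi+\I v}\,\right)
  =\I^{-\frac12}\sqrt{8\,(r-v)},
\]
as one checks by squaring, both sides having positive real part.  Since
$r-v=v\,(x-c)/c$ and $\lambda r-v=v\,(\lambda x-c)/c$, we arrive at
\begin{equation}
  \label{thin}
  a_n(Q_\Lambda;v)=-\sqrt{8v}\;D(x)+\delta_{n,0}\,\one_\Lambda(v)
  +O\bigl(\sqrt\eps\,\log8M\bigr).
\end{equation}
On the other hand~\eqref{key} gives
$\|Q_\Lambda\|^2\ll\eps/\sqrt Y$, and then~\eqref{dual} gives
\[
  \int_Y^{4Y}|a_n(Q_\Lambda;v)|^2\,\frac{\dd v}v\ll\eps .
\]
We insert~\eqref{thin}, noting that $\int_\Lambda\dd v/v\ll\eps$ and
$v\ge1/(2x)$, and find
$\int_M^{2M}|D(x)|^2x^{-2}\,\dd x\ll\eps\log^28M$.  As $D$ vanishes for
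$x\le\frac12$, summation over $M=\frac12,1,2,\dots$ yields
\begin{equation}
  \label{square}
  \int_0^X|D(x)|^2\,\frac{\dd x}{x^2}\ll\eps\,\log^3X .
\end{equation}

For $0<b<X$ we have
\[
  \int_b^X\frac{\sqrt{x-b}}{x\sqrt{X-x}}\,\dd x
  =\pi\bigl(1-\sqrt{b/X}\,\bigr),
\]
since $[(x-b)(X-x)]^{-1/2}$ integrates to $\pi$ against $\dd x$ and to
$\pi/\sqrt{bX}$ against $\dd x/x$.  Taking $b=c/\lambda$ and $b=c$, and
writing $y_+=\max(y,0)$, we get
\begin{equation}
  \label{Abel}
  \begin{aligned}
    \frac1\pi\int_0^X\frac{D(x)\,\dd x}{x\sqrt{X-x}}
    &=\sum_c\frac{K_c(n)}c
    \left[\bigl(\sqrt\lambda-\sqrt{c/X}\,\bigr)_+
      -\bigl(1-\sqrt{c/X}\,\bigr)_+\right]\\
    &=\bigl(\sqrt\lambda-1\bigr)\bigl(S(X)+O(\eps X+1)\bigr).
  \end{aligned}
\end{equation}
Indeed the bracket equals $\sqrt\lambda-1$ for $c\le X$, lies between $0$
and this value for $X<c<\lambda X$, and vanishes afterwards.

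On the left of~\eqref{Abel}, the range $x<X-X^{-2}$ contributes
$O(\sqrt\eps\,\log^2X)$ by~\eqref{square} and the Cauchy--Schwarz
inequality.  The rest contributes $O(X^{-1/2})$, since there
$D(x)\ll X^{3/2}$.  Thus
\[
  S(X)\ll\eps^{-\frac12}\log^2X+\eps^{-1}X^{-\frac12}+\eps X+1,
\]
and the choice $\eps=X^{-2/3}$ gives~\eqref{cancel}.  By partial
summation, the series $\sum_cK_c(n)\,c^{-3/2}$ converges.

\subsection{Compact and Non-Compact Cases}

We now take $\Lambda=(1,\infty)$ and write $Q=Q_\Lambda$, so that the
polar term $q^{-1/8}$ is kept exactly inside the Ford circles.  For $v>1$
we have $Q=q^{-1/8}$, and $Q|\gamma=0$ if $\gamma\notin\Gamma$.  Hence
$F-2Q$ has finite norm.

Let $v<1$, and substitute $w=\I/(c^2z)$ in~\eqref{unfold}.  The path
$C_c$ is non-empty when $c\sqrt v<1$.  It becomes an arc in
$\Re w\ge1$, whose ends are the two points with $\Re w=1$ and
$|w|=1/(c\sqrt v)$.  By Cauchy's theorem we may replace the arc by the
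vertical segment joining them, which is traversed upwards.  This gives
\begin{equation}
  \label{Ford}
  a_n(Q;v)=\I\int_{1-\I\infty}^{1+\I\infty}\E^{\frac\pi4w}
  \Biggl[\,\sum_{c<1/(|w|\sqrt v)}\frac{K_c(n)}{c^{3/2}}\,
  \E^{\frac{2\pi\nu}{c^2w}}\Biggr]\frac{\dd w}{w^{3/2}} .
\end{equation}
The exponential in the bracket is $1+O(c^{-2})$, uniformly in $w$.  By
the preceding subsection, the series in the bracket, extended over all
$c$, converges uniformly in $w$ and has uniformly bounded partial sums.
Since $|w|^{-3/2}$ is integrable on the line, we may let $v\to0$ by
dominated convergence, and then integrate term by term.

For $\alpha>0$ and real $\beta\neq0$, Hankel's integral for $1/\Gamma$
gives
\[
  \frac1{2\pi\I}\int_{1-\I\infty}^{1+\I\infty}
  \E^{\alpha w+\frac\beta w}\,\frac{\dd w}{w^{3/2}}
  =\sum_{j\ge0}\frac{\alpha^{j+\frac12}\,\beta^j}{j!\;\Gamma(j+\frac32)}
  =\Bigl(\frac\alpha{|\beta|}\Bigr)^{\frac14}\,
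  \mathcal I\bigl(2\sqrt{\alpha|\beta|}\,\bigr),
\]
with $\mathcal I=I_{1/2}$ for $\beta>0$ and $\mathcal I=J_{1/2}$ for
$\beta<0$.  In our case $\alpha=\pi/4$ and $\beta=\pi(8n-1)/(4c^2)$.  So
the series on the right of~\eqref{claim2} converges, and if $B_n'$
denotes that right hand side, then
\[
  \lim_{v\to0}a_n(2Q;v)=-B_n' .
\]
From~\eqref{Fourier_F} and $E(0)=0$ we have $a_n(F;v)\to-B_n$.
Therefore $a_n(F-2Q;v)$ tends to $B_n'-B_n$.  By~\eqref{dual}, its mean
square over $[Y,4Y]$ tends to zero with $Y$.  Hence $B_n=B_n'$, and (II)
is proved.

For $n\ge1$ the case $N=1$ is the formula~\eqref{exact} for the K3
surface, and the case $N=2$ is
\begin{equation}
  A_n^\circ=\frac{4\pi}{(8n-1)^{\frac14}}
  \sum_{\substack{c\ge1\\2\mid c}}\frac{K_c(n)}c\,
  I_{\frac12}\left(\frac{\pi\sqrt{8n-1}}{2c}\right).
\end{equation}

\section{Concluding Remarks}

We have derived the Rademacher expansions from the single
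inequality~\eqref{key}.  The proof also shows that truncation at
$c\le X$ leaves an error $O(X^{-1/6}\log^2X)$ for fixed $n$.  This rate
is not an improvement on what is known.  The exponent $1/3$
in~\eqref{cancel} is the one that the Goldfeld--Sarnak method gives from
the trivial bound, and with square-root cancellation in $K_c(n)$ that
method reaches any exponent above $1/6$.

The Poincar\'e--Maass series is often defined by continuation in a
parameter $s$ from $\Re s>1$, and our sum agrees with this definition.
The Whittaker seed of Ref.~\cite{EH} is holomorphic in $s$ and is
$O(v^{\Re s-1/4})$ as $v\to0$.  By~\eqref{key}, its part in $[Y,4Y]$
contributes a function of norm $O(Y^{\Re s-1/2})$.  Summing over
$Y=4^{-j}$ continues the series to $\Re s>\frac12$, and~\eqref{mean} says
that its value at $s=\frac34$ is $F$.

Our lower bound~\eqref{gap} uses the fact that the cusps have width at
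most $2$.  It covers both cases of Ref.~\cite{EH}, but we do not claim
the formulae for the other classes of $M_{24}$ obtained in
Ref.~\cite{CD}.

\appendix
\section{Theta and Eta Functions}

We use
\[
  \theta_{11}(z;\tau)=\sum_{n\in\mathbb Z}q^{\frac12(n+\frac12)^2}\,
  \ee\bigl((n+\tfrac12)(z+\tfrac12)\bigr),
  \qquad
  \eta(\tau)=q^{\frac1{24}}\prod_{n\ge1}(1-q^n).
\]
For coprime $d$ and $c>0$, the Dedekind sum is
\[
  s(d,c)=\sum_{k=1}^{c-1}\Bigl(\frac kc-\frac12\Bigr)
  \Bigl(\frac{kd}c-\Bigl\lfloor\frac{kd}c\Bigr\rfloor-\frac12\Bigr),
\]
and Dedekind's transformation law~\cite[Chapter 9]{Rad73} reads
\begin{equation}
  \label{eta}
  \eta(\gamma\tau)=\I^{-\frac12}\,\ee\Bigl(\frac{a+d}{24c}\Bigr)\,
  \E^{-\pi\I\,s(d,c)}\,\sqrt{c\tau+d}\;\eta(\tau)\qquad(c>0).
\end{equation}

\end{document}
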